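\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Three-Loop Exponents for a Driven Lattice Gas with Frozen Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The randomly driven Ising lattice gas with a quenched bias has two known fixed points, with upper critical dimensions $d_c=5$ and $d_c=7$. For both, we obtain the exponents $\eta$, $z$ and $\Delta$ in closed form to order $(d_c-d)^3$, one order beyond earlier work, and we correct the published two-loop values of $\nu$. We also show that a density-dependent mobility converts a purely parallel bias into a frozen transverse current. This current is relevant at the first fixed point and raises the upper critical dimension from five to seven.
\end{abstract}

\maketitle

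Driven lattice gases are among the few systems far from equilibrium whose critical behavior can be calculated systematically \cite{review}. One of the best understood is the Ising lattice gas in which hops along one `parallel' axis are biased by a field of rapidly fluctuating sign. It carries no net current, and its fixed point is that of a uniaxial dipolar ferromagnet \cite{pure,bzj}. Much less is known once the bias acquires a part that is random in space but constant in time.

Two studies define the present state of this problem. Schmittmann and Bassler (SB) placed the frozen bias on parallel bonds and found a fixed point with $d_c=5$ \cite{sb}. Schmittmann and Laberge (SL) included transverse bonds and found a second one, with $d_c=7$ \cite{sl}. Both calculations stop at two loops, and we are not aware of any extension. The anomalous dimensions are therefore known to leading order only. So is the small exponent $\omega_w\simeq0.002(5-d)^2$ on which the stability of the SB fixed point rests. Moreover, the two models are distinct only if a parallel bias generates no frozen transverse current. Becker and Janssen, who treated the uniformly driven case, noted that coarse-graining might produce such terms \cite{bj}.

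In this letter, we address both issues. We first recall the field theory and reduce its three-loop two-point graphs to single integrals. We then evaluate these analytically, which yields the exponents in Eqs.~(\ref{main})--(\ref{nu}). Finally, we compute the transverse current generated by a parallel bias, and close with two comments.

Let $\nabla$ and $p$ denote the gradient and momentum in the $m=d-1$ transverse directions, and $\partial$ and $q$ their parallel counterparts. Dropping the thermal noise, which is irrelevant, the local magnetization obeys \cite{sb,sl}
\begin{equation}
\lambda^{-1}\partial_t\phi=\nabla^2\psi+\tau_\parallel\partial^2\phi+\xi,\qquad
\psi=(\tau_\perp-A\nabla^2)\phi+\frac{g}{3!}\phi^3 .
\label{model}
\end{equation}
The source $\xi$ is Gaussian and independent of time, with spectrum $\sigma_\parallel q^2+\sigma_\perp p^4+\kappa p^2$. (SL interchange the symbols $\sigma_\perp$ and $\kappa$.) We label the SB theory, which has $\kappa=0$, by $n=0$, and the SL theory by $n=1$. In either case
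\[
\ve\equiv5+2n-d .
\]
The SB fixed point lies at $w\equiv A\sigma_\parallel/(\sigma_\perp\tau_\parallel)=0$, while $\sigma_\parallel$ and $\sigma_\perp$ are both irrelevant for $n=1$. Thus a single noise strength $\sigma$ remains, equal to $\sigma_\perp$ or $\kappa$.

All divergences can be extracted at zero frequency \cite{bj}. Dividing the static equation by $p^2$, and setting $\tau_\perp=0$ and $A=\tau_\parallel=\sigma=1$, we have the propagator and correlator
\begin{equation}
G=\frac{p^2}{p^4+q^2},\qquad C=p^{-2n}G^2 .
\end{equation}
The graphs are those of $\phi^4$ theory, decorated as in the random-field problem \cite{rf}. For a response vertex, one sums over spanning trees, with $G$ on the tree and $C$ on all other lines. For the noise vertex, one sums over pairs of disjoint trees which cover all vertices and are rooted at the two external legs.

Since the nonlinearity in (\ref{model}) carries a factor $p^2$, the parameters $\lambda$, $\tau_\parallel$, $\sigma_\parallel$ and $\kappa$ need no renormalization. Let $\gamma$, $\gamma_\sigma$, $-\gamma_g$ and $-\gamma_\tau$ be the logarithmic derivatives of the effective $A$, $\sigma$, $g$ and $\tau_\perp$ with respect to the length scale. In particular, $\gamma_\sigma\equiv0$ for $n=1$. At momentum scale $\mu$, the expansion parameter and its flow function are
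\begin{equation}
u=\tfrac38N_m\,g\sigma A^{-5/2}\tau_\parallel^{-1/2}\mu^{-\ve},\qquad
\beta_u=u\left(-\ve+\gamma_g-\gamma_\sigma+\tfrac52\gamma\right),
\label{beta}
\end{equation}
with $N_m=2(4\pi)^{-m/2}/\Gamma(m/2)$. Following SB, we denote the fixed point values of $\gamma$ and $\gamma_\sigma$ by $\bar\eta$ and $\bar\sigma$. The structure factor scales as
\[
S(q,p,t;\tau_\perp)=\mu^{-4-2n+\eta}\,S(q/\mu^{1+\Delta},p/\mu,t\mu^z;\tau_\perp/\mu^{1/\nu}).
\]
Inserting $A\sim p^{-\bar\eta}$ and $\sigma\sim p^{-\bar\sigma}$ into (\ref{model}) and into the definition of $w$ gives, to all orders,
\begin{equation}
\eta=2\bar\eta-\bar\sigma,\quad z=4-\bar\eta,\quad \Delta=1-\tfrac12\bar\eta,\quad
\nu^{-1}=2-\bar\eta-\gamma_\tau^*,\quad \omega_w=\bar\sigma-\bar\eta .
\label{laws}
\end{equation}
The last relation applies to $n=0$, where $\omega_w$ governs the decay of $w$.

We use minimal subtraction with infrared rearrangement \cite{irr}. Every graph that we need consists of one outer loop with insertions of the bubbles $\Pi=2G*C$ and $P=C*C$. Here $*$ is the momentum convolution, divided by $\frac38N_m$. Both bubbles are infrared finite for $p\neq0$, and only $\Pi$ has a pole. At $p=1$ we write $\Pi=1/\ve+f(q)$.

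We regulate the outer loop by the restriction $p>1$. By homogeneity, an $l$-loop term with integrand $X$ then equals $u^l[X]/(l\ve)$, where
\[
[X]\equiv\frac83\int\frac{dq}{2\pi}\,X(p=1,q),\qquad [2GC]=1 .
\]
To extract the correction to $A$, we route the external momentum through the line which belongs to no bubble, and replace that line by $X'\equiv\nabla_p^2X/2m$. With the usual symmetry factors, the integrands of the relative corrections are
\begin{align}
A&:\ -\tfrac12G'P+\tfrac14\left(C'\Pi^2+2G'P\Pi\right), &
g&:\ -3GC+3\left(2GC\Pi+G^2P\right),\nonumber\\
\sigma_\perp&:\ \tfrac16CP-\tfrac12CP\Pi, &
\tau_\perp&:\ -GC+\tfrac12\left(2GC\Pi+G^2P\right).
\label{graphs}
\end{align}
For example, the three-loop self-energy has eight spanning trees. Four avoid the single line and give $C'\Pi^2$, and four contain it and give $2G'P\Pi$. The chain of two bubbles is omitted from $g$ and $\tau_\perp$, since it has no simple pole after subtraction.

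Subgraphs which contain a primed line converge, as do those not spanned by $G$-lines. All subdivergences are therefore removed by $\Pi\to p^{-\ve}(1/\ve+f)-1/\ve$. The integral over $p$ gives
\begin{align*}
2GC\Pi&\to-\frac1{2\ve^2}+\frac{[2GCf]}{2\ve},\qquad
XP\Pi\to-\frac{[XP]}{6\ve^2}+\frac{[XPf]}{3\ve},\\
C'\Pi^2&\to\frac{[C'(2/\ve-\Pi)]}{3\ve^2}+\frac{[C'f^2]}{3\ve}.
\end{align*}
Thus we need three two-loop quantities through first order in $\ve$,
\[
a=-[G'P],\qquad b=[C'(2/\ve-\Pi)],\qquad s=[CP],
\]
which we expand as $a=a_0+a_1\ve+\dots$, and four numbers at $\ve=0$,
\[
c=[2GCf]+s_0,\qquad J_1=[C'f^2],\qquad J_2=[G'Pf],\qquad J_3=[CPf].
\]
An $l$-loop graph contributes $l$ times its simple-pole residue to the logarithmic derivative of the corresponding parameter. Hence
\begin{align}
\gamma&=\tfrac12a_0u^2+\tfrac14Eu^3, & E&=a_1+b_1+J_1+2J_2,\nonumber\\
\gamma_\sigma&=\tfrac16s_0u^2+\tfrac14E_\sigma u^3, & E_\sigma&=s_1-2J_3\qquad(n=0),\label{wilson}\\
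\gamma_g&=\tfrac32u-3cu^2, & \gamma_\tau&=\tfrac12u-\tfrac12cu^2 .\nonumber
\end{align}

Next, we compute the bubbles. As functions of $p$ and the parallel distance $r=|x_\parallel|$, the lines are superpositions of Gaussians,
\[
G=\tfrac12e^{-p^2r},\qquad C=\tfrac14r^{n+1}\int d\chi(y)\,y^{-2-n}e^{-p^2r/y}.
\]
Here $d\chi=dy$ on $[0,1]$, with an additional unit mass at $y=1$ if $n=0$. The transverse convolutions are now immediate. With $h=\ve/2$ and $Y=y_1+y_2$, we find at $p=1$
\begin{align}
\Pi(r)&=\tfrac13\Gamma(\tfrac m2)\,r^{h-1}\int d\rho(\alpha)\,(1-\alpha)^{-h}e^{-\alpha r},\nonumber\\
P(r)&=\tfrac1{12}\Gamma(\tfrac m2)\,r^{n+h}\int d\chi_1d\chi_2\,(y_1y_2)^{-h}\,Y^{-m/2}e^{-r/Y}.
\label{bubbles}
\end{align}
In the first line, $\alpha=1/(1+y)$ and $d\rho=\alpha^nd\alpha$ on $[\frac12,1]$, with an additional mass $\frac14$ at $\alpha=\frac12$ if $n=0$. The primed lines are
\[
G'=\left(\frac{r^2}{m}-\frac r2\right)e^{-r},\qquad
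C'=\frac{e^{-r}}{2m}\times
\begin{cases}r^3-(1-h)r^2+h(1+r),&n=0,\\ r^3+h(2+2r+r^2),&n=1,\end{cases}
\]
so that $[C']=2(1+n)\ve/3m$.

Parseval's relation, $[X_1X_2]=\frac{16}3\int_0^\infty X_1(r)X_2(r)\,dr$, reduces $a$, $b$ and $s$ to parameter integrals. Let $Z=1+Y$, $Q=Y^2/(y_1y_2Z)$ and $\ell=1/(1+\alpha)$. Up to $O(h^2)$, we obtain for $n=0$
\begin{align*}
a&=\tfrac29\int d\chi_1d\chi_2\,Z^{-3}\{1+h(\ln Q-Y)\},\\
s&=\tfrac19\int d\chi_1d\chi_2\left\{\left(\frac1{YZ}+\frac1{Z^2}\right)(1+h\ln Q)-\frac h{YZ}\right\},\\
b&=\tfrac13+\tfrac h6-\tfrac29\int d\rho\left\{(1-\ell^2+2\ell^3)\left(1-\tfrac h2-h\ln(1-\alpha^2)\right)+h(\ell+3\ell^3)\right\},
\end{align*}
and for $n=1$
\begin{align*}
a&=\tfrac89\int d\chi_1d\chi_2\,Z^{-4}\{1+h(\ln Q-\tfrac23Y)\},\\
b&=\tfrac49+\tfrac{4h}{27}-\tfrac8{27}\int d\rho\left\{2(1+\ell^3)\left(1-\tfrac{7h}6-h\ln(1-\alpha^2)\right)+h(2\ell+\ell^2+3\ell^3)\right\}.
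\end{align*}
Terms which depend on $Y$ alone follow from
\[
\int d\chi_1d\chi_2\,\Phi''(Y)=\Phi(2)-2\Phi(1)+\Phi(0)+\delta_{n0}\{2\Phi'(2)-2\Phi'(1)+\Phi''(2)\},
\]
where primes are ordinary derivatives. In terms containing $\ln y_1$, we integrate over $y_2$ first. All our results involve only $\pi^2$ and the constants
\[
L=\ln\tfrac43,\qquad H=\ln\tfrac32,\qquad D=\Li(\tfrac14),\qquad W=\Li(\tfrac19)+L^2,
\]
where $\Li$ is the dilogarithm. The five logarithmic integrals are, in order of appearance,
\begin{align*}
\int d\chi_1d\chi_2\,Z^{-3}\ln Q&=\tfrac{361}{108}L-\tfrac{41}{72},\\
\int d\chi_1d\chi_2\left(\frac1{YZ}+\frac1{Z^2}\right)\ln Q&=8D-\tfrac{\pi^2}3+3L^2+\tfrac{245}{18}L-\tfrac13,\\
\int d\rho\,(1-\ell^2+2\ell^3)\ln(1-\alpha^2)&=\tfrac{91}{54}L-\tfrac{83}{72},\\
\int d\chi_1d\chi_2\,Z^{-4}\ln Q&=\tfrac{119}{108}L-\tfrac{109}{648},\\
2\int d\rho\,(1+\ell^3)\ln(1-\alpha^2)&=-\tfrac{43}{18}L-\tfrac{31}{72}.
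\end{align*}
The remaining integrands are rational. Collecting terms,
\begin{align}
n=0:\quad a&=\tfrac{37}{486}+\left(\tfrac{253}{972}L-\tfrac{145}{1944}\right)\ve,\qquad
b=\tfrac{37}{243}+\left(\tfrac{37}{486}L-\tfrac{73}{972}\right)\ve,\nonumber\\
s&=\tfrac{11}{162}+\tfrac23L+\tfrac1{18}\left(8D-\tfrac{\pi^2}3+3L^2+\tfrac{155}{18}L-\tfrac12\right)\ve,\label{abs}\\
n=1:\quad a&=\tfrac{22}{243}+\left(\tfrac{119}{243}L-\tfrac{137}{1458}\right)\ve,\qquad
b=\tfrac{44}{243}+\left(\tfrac7{729}-\tfrac{50}{243}L\right)\ve .\nonumber
\end{align}

To obtain $c$ and the $J_i$, we map the $q$-axis onto the unit circle $x=e^{i\theta}$, through $iq=v\equiv(1-x)/(1+x)$. Then $G=\frac12(1+\cos\theta)$ and $C=G^2$, and $[X]$ is $\frac43$ times the angular average of $X/G$. The Fourier transforms of (\ref{bubbles}) at $\ve=0$ give $f=\re F(x)$ and $P=\re R(x)$. In terms of $U=\ln(1+x)$ and $\Lambda=\ln\frac4{3-x}$,
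\begin{align}
n=0:\quad F&=\frac16+\frac U2-\frac{1+4v}6\Lambda, &
R&=\frac16\left(\frac{\Lambda-U}v+4\Lambda+\frac1{2+4v}\right),\nonumber\\
n=1:\quad F&=\frac1{12}+\frac U2-\frac v3+\frac{4v^2-1}6\Lambda, & R&=\frac23\Lambda .
\end{align}
Both functions are analytic in the unit disk. Their first Taylor coefficients, and the primed lines at $\ve=0$, are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&n=0&n=1\\ \hline
F_0,\ F_1&\frac16-\frac56L,\ \ \frac29+\frac43L&-\frac14+\frac12L,\ \ \frac43-\frac83L\\
F_2,\ F_3&\frac4{27}-\frac43L,\ \ -\frac{52}{243}+\frac43L&-\frac{16}9+\frac{16}3L,\ \ \frac{200}{81}-8L\\
6R_0,\ 6R_1,\ 6R_2&\frac16+5L,\ \ \frac89+2L,\ \ -\frac{13}{27}+2L&4L,\ \ \frac43,\ \ \frac29\\
G'/G&\frac12(\cos2\theta-\cos\theta)&\frac13(\cos2\theta-2\cos\theta)\\
C'/G&\frac18(\cos\theta+4\cos2\theta+3\cos3\theta)&\frac14(\cos\theta+2\cos2\theta+\cos3\theta)
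\end{array}
\]
Since $[2GCf]=F_0+\frac23F_1+\frac16F_2$ and $s_0=\frac23R_0+\frac13R_1$, we read off
\begin{equation}
c=\tfrac{11}{27}+\tfrac12L\quad(n=0),\qquad c=\tfrac5{12}+\tfrac1{18}L\quad(n=1).
\label{c}
\end{equation}

The $J_i$ are combinations of the averages $I_j(X)$ of $\cos j\theta\,\re X\,\re F$, with $X=F$ or $R$. By orthogonality,
\begin{equation}
4I_j(X)=(1+\delta_{j0})\sum_{k=0}^jX_kF_{j-k}+\sum_{k\ge0}\left(X_kF_{k+j}+F_kX_{k+j}\right).
\label{I}
\end{equation}
To perform the infinite sum, we wrap Cauchy's integral for $X_k$ around the cuts $x\le-1$ and $x\ge3$, and invert $x$. For $k\ge1$, this gives $X_k=\int_{-1}^{1/3}x^{k-1}d\mu_X$. On the intervals $[-1,0]$ and $[0,\frac13]$, respectively, $d\mu_F$ has the densities $\frac12$ and $(4v^{n+1}-1)/6$. For $n=0$, $6\,d\mu_R$ has the densities $1/v$ and $4-1/v$, and a mass $\frac29$ at $x=\frac13$. For $n=1$, $d\mu_R$ has the densities $0$ and $\frac23$. Therefore
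\[
\sum_{k\ge0}\left(X_kF_{k+j}+F_kX_{k+j}\right)=
\begin{cases}\int x^{j-1}(X\,d\mu_F+F\,d\mu_X),&j\ge1,\\[2pt]
2X_0F_0+2\int x^{-1}(X-X_0)\,d\mu_F,&j=0.\end{cases}
\]
Each integrand is linear in $U$ and $\Lambda$, with rational coefficients. The only non-elementary primitives are
\begin{gather*}
\int\frac{\Lambda\,dx}{1+x}=\Li\!\left(\tfrac{1+x}4\right),\qquad
\int\frac{\Lambda-L}x\,dx=\Li\!\left(\tfrac x3\right),\qquad
\int\frac Ux\,dx=-\Li(-x),\\
\int\frac{\Lambda-U}{1-x}\,dx=-\tfrac12\Li\!\left(\tfrac{(1-x)^2}4\right),\qquad
\int\frac{U\,dx}{1-x}=\Li\!\left(\tfrac{1-x}2\right)-\ln2\,\ln(1-x).
\end{gather*}
The Landen and duplication identities give $\Li(-\frac13)=-D-\frac12L^2$ and $\Li(\frac13)=D+\frac12W=\frac{\pi^2}{12}-\frac12D-\frac14(L^2+\ln^23)$. We display the contributions of the finite and the infinite sum in (\ref{I}) in separate braces. For $n=0$,
\begin{align}
J_1&=\tfrac16(I_1+4I_2+3I_3)(F)\nonumber\\
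&=\tfrac1{12}\left\{\tfrac{55}{243}+\tfrac{181}{243}L-\tfrac{16}9L^2\right\}
+\tfrac1{12}\left\{-\tfrac{65}{243}-\tfrac{641}{81}L+\tfrac{448}{81}H+\tfrac{16}9W\right\}\simeq0.02853,\nonumber\\
J_2&=\tfrac23(I_2-I_1)(R)\nonumber\\
&=\tfrac1{36}\left\{-\tfrac7{162}+\tfrac{317}{162}L-\tfrac{32}3L^2\right\}
+\tfrac1{36}\left\{-\tfrac{79}{162}+\tfrac{127}{54}L-\tfrac{52}{27}H\right\}\simeq-0.02653,\nonumber\\
J_3&=\tfrac23(I_0+I_1)(R)\nonumber\\
&=\tfrac1{36}\left\{\tfrac{13}{54}+\tfrac{125}{54}L-\tfrac{10}3L^2\right\}
+\tfrac1{36}\left\{\tfrac{29}{54}+\tfrac{29}6L-\tfrac{16}9H+2L^2+\tfrac83D\right\}\simeq0.07546,
\label{J0}
\end{align}
and for $n=1$,
\begin{align}
J_1&=\tfrac13(I_1+2I_2+I_3)(F)\nonumber\\
&=\tfrac16\left\{-\tfrac{53}{81}+\tfrac{394}{81}L-\tfrac{64}9L^2\right\}
+\tfrac16\left\{\tfrac{385}{243}+\tfrac{1738}{81}L-\tfrac{1280}{81}H-\tfrac{64}9W\right\}\simeq0.01742,\nonumber\\
J_2&=\tfrac49(I_2-2I_1)(R)\nonumber\\
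&=\tfrac2{27}\left\{\tfrac{43}{72}-\tfrac{203}{36}L+\tfrac{32}3L^2\right\}
+\tfrac2{27}\left\{-\tfrac{511}{216}-\tfrac{1163}{36}L+\tfrac{208}9H+\tfrac{32}3W\right\}\simeq-0.02432 .
\label{J1}
\end{align}

We can now assemble the exponents. Equations (\ref{beta}) and (\ref{wilson}) give $\beta_u=u(-\ve+\frac32u-Bu^2)$, with $B=3c+\frac16\delta_{n0}s_0-\frac54a_0$. The fixed point is $u^*=\frac23\ve(1+\frac49B\ve)+O(\ve^3)$. Since $\gamma$ and $\gamma_\sigma$ start at order $u^2$, this accuracy suffices for our main result:
\begin{equation}
\begin{aligned}
\bar\eta&=\tfrac29a_0\,\ve^2+\left(\tfrac{16}{81}a_0B+\tfrac2{27}E\right)\ve^3+O(\ve^4),\\
\bar\sigma&=\tfrac2{27}s_0\,\ve^2+\left(\tfrac{16}{243}s_0B+\tfrac2{27}E_\sigma\right)\ve^3+O(\ve^4)\qquad(n=0).
\end{aligned}
\label{main}
\end{equation}
At the SB fixed point, $a_0=\frac{37}{486}$ and $s_0=\frac{11}{162}+\frac23L$, while (\ref{abs}), (\ref{c}) and (\ref{J0}) yield
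\begin{align}
B&=\tfrac{2213}{1944}+\tfrac{29}{18}L,\qquad
E=-\tfrac{355}{1944}-\tfrac7{324}L+\tfrac{86}{243}H+\tfrac4{27}(W-5L^2),\nonumber\\
E_\sigma&=\tfrac1{18}\left(\tfrac{16}3D-\tfrac{\pi^2}3+\tfrac{13}3L^2+\tfrac{79}{54}L+\tfrac{16}9H-\tfrac{23}{18}\right).
\end{align}
With $\ve=5-d$, and up to $O(\ve^4)$, this means
\begin{equation}
\begin{aligned}
\bar\eta&=0.016918\,\ve^2+0.018354\,\ve^3, &\qquad \eta&=0.014600\,\ve^2+0.016066\,\ve^3,\\
\bar\sigma&=0.019236\,\ve^2+0.020642\,\ve^3, & \omega_w&=0.002318\,\ve^2+0.002288\,\ve^3 .
\end{aligned}
\end{equation}
The new term in $\omega_w$ is positive, so it reinforces the stability of $w^*=0$. At the SL fixed point, $a_0=\frac{22}{243}$, and with $\ve=7-d$,
\begin{equation}
\begin{gathered}
B=\tfrac{1105}{972}+\tfrac16L,\qquad
E=-\tfrac{31}{162}-\tfrac{77}{81}L+\tfrac{64}{81}H+\tfrac{32}{81}(W+L^2),\\
\eta=2\bar\eta=\tfrac{88}{2187}\,\ve^2+0.037354\,\ve^3+O(\ve^4).
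\end{gathered}
\end{equation}
In both theories, $z$ and $\Delta$ follow to the same order from (\ref{laws}), and so does the order parameter ratio $\beta/\nu=\frac12(d-4-2n+\eta+\Delta)$ \cite{sb,sl}. All the $\ve^2$ terms in these anomalous dimensions agree exactly with SB and SL. The $\ve^3$ terms are new.

For the correlation length, (\ref{laws}) gives $\nu=\frac12+\frac\ve{12}+\nu_2\ve^2+O(\ve^3)$, with $\nu_2=\frac1{72}+\frac c{18}+\frac{a_0}{108}+\delta_{n0}\frac{s_0}{162}$. Explicitly,
\begin{equation}
\nu_2=\tfrac1{108}\left(\tfrac{988}{243}+\tfrac{31}9L\right)\simeq0.0468\quad(n=0),\qquad
\nu_2=\tfrac1{324}\left(\tfrac{994}{81}+L\right)\simeq0.0388\quad(n=1).
\label{nu}
\end{equation}
These values differ from the earlier ones, which are $\frac1{108}(\frac{1474}{243}+\frac{31}9L+2\ln4)\simeq0.0910$ \cite{sb} and $\frac1{324}(\frac{1081}{81}+L+6\ln4)\simeq0.0678$ \cite{sl}. Similarly, our correction-to-scaling exponent $\ve-\frac49B\ve^2$ equals $\ve-0.712\,\ve^2$ for $n=0$, whereas SB quote $\ve-2.303\,\ve^2$. Both SB expressions are recovered exactly if our bare two-loop graphs for $g$ and $\tau_\perp$, including the chain, are multiplied by $1+\frac\ve3(1+\ln4)$. This suggests a single mismatch between the normalizations of their one- and two-loop graphs. We have not traced the difference from SL.

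In view of this disagreement, we offer three checks of the method. First, routing the external momentum of the two-loop self-energy through $C$ instead of $G$ must give the same pole. This requires $b_0=2a_0$, which (\ref{abs}) satisfies for both $n$.

Second, (\ref{wilson}) also applies to the isotropic random-field model in $d=6-\ve$, with $3$ in place of $\frac52$ in (\ref{beta}). There, at unit momentum, $[X]=X/2$, $f=\frac14+O(\ve)$, $P=\frac12+\frac\ve8+O(\ve^2)$, $G'=4/d-1$ and $C'=2\ve/d$. We obtain $c=\frac12$ and $\gamma=\gamma_\sigma=u^2/24-u^3/64$, so that $\eta=\ve^2/54+109\ve^3/5832$. This is the three-loop Ising series \cite{irr}, as perturbative dimensional reduction demands \cite{rf}.

Third, we may test the anisotropic cutoff and normalization on the pure driven system. Here all lines are $G$, $m=2-\ve$, and the loop measure is fixed by $[G^2]=1$. The steps above give $F=\frac12(U+\Lambda)$, $c=F_0+\frac12F_1=\frac13+\frac12L$ and $\gamma=u^2/27$. With $\frac32$ in place of $\frac52$ in (\ref{beta}), we find $\eta=\frac4{243}\ve^2$ and $\nu_2=\frac1{18}(\frac{67}{108}+\frac12L)$, which are the known values \cite{pure,bzj}.

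It remains to decide which theory describes a bias on parallel bonds alone. In (\ref{model}), the condition $\kappa=0$ is preserved because the transverse current is a gradient. The lattice current does not share this property. Consider spins $S_x=\pm1$ with coupling $J$, exchanged at a rate which depends smoothly on the energy change. To first order in $J/T$, the total current along a transverse unit vector $e$ is proportional to
\[
\frac JT\sum_x\sum_{e'\perp e}S_xS_{x+e}\left(S_{x+e'}-S_{x+e+e'}\right).
\]
Each L-shaped triple occurs only once, so the sum does not vanish identically.

In the continuum, the simplest way to allow for this is a density-dependent mobility, which is known to break the conservation of the center of mass \cite{com}. We therefore replace $\nabla^2\psi$ in (\ref{model}) by $\nabla\cdot\{(1-M\phi^2)\nabla\psi\}$. This respects the symmetries of the lattice gas, and $M\propto\mu^{3-d}$ is irrelevant by power counting. Up to gradients, the new current is $-\lambda M\phi^2\nabla\nabla^2\phi$. At zero total momentum, its symmetrized vertex is $\frac i3\lambda M\vec V$, with
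\[
\vec V=p_1^2\,\vec p_1+p_2^2\,\vec p_2+p_3^2\,\vec p_3,\qquad \vec p_1+\vec p_2+\vec p_3=0 .
\]

Now consider the noise vertex at $q=0$. An external leg which ends on a $g$-vertex brings a factor $p^2$. One which ends on the parallel current vanishes, even if that current depends on $\phi$. A term of order $p^2$ thus requires both legs to end on $M$-vertices. The first such graph has two loops and six contractions, and gives
\begin{equation}
\kappa=\frac{2M^2}{3(d-1)}\int\frac{d^dk_1\,d^dk_2}{(2\pi)^{2d}}\,|\vec V|^2
\prod_{j=1}^3\frac{\sigma_\parallel q_j^2}{(p_j^4+\tau_\perp p_j^2+\tau_\parallel q_j^2)^2},
\label{kappa}
\end{equation}
where $k_3=-k_1-k_2$ and the momenta are cut off at the lattice scale. For $d>3$, the integral is infrared finite even at $\tau_\perp=0$. Its integrand is nonnegative, and $\vec V$ does not vanish identically, since $\vec V=-6p_1^2\,\vec p_1$ at $\vec p_1=\vec p_2$. Hence $\kappa>0$ whenever $M\neq0$. It appears at order $\sigma_\parallel^3$, just as $\sigma_\perp$ does.

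Since $\kappa$ is not renormalized by $g$, the ratio $\kappa/\sigma_\perp$ grows near the SB fixed point with the eigenvalue
\begin{equation}
y_\kappa=2-\bar\sigma=2-0.019236\,\ve^2-0.020642\,\ve^3+O(\ve^4).
\end{equation}
The first equality holds to all orders. The SB fixed point is therefore unstable for $M\ne0$, and the power counting becomes that of SL, with $d_c=7$.

In summary, we have determined $\eta$, $z$, $\Delta$ and $\beta/\nu$ to three loops at both frozen-disorder fixed points of the randomly driven lattice gas, and corrected $\nu$ at two loops. The fixed point with $d_c=5$ remains stable against $w$ at this order. It is unstable, however, against the transverse current (\ref{kappa}), which a parallel bias generates once the mobility depends on the density.

Two comments are in order. The first concerns observation. Above criticality, the time-persistent part of the structure factor at $q=0$ tends to a constant as $p\to0$ if $\kappa=0$, but grows as $\kappa/(\tau_\perp p)^2$ otherwise. A simulation with a purely parallel bias could therefore test (\ref{kappa}) without approaching the critical point. The same divergence arises from ratchet currents in disordered active matter \cite{ro}, and nonlinearities are known to generate missing noise terms in hyperuniform systems \cite{hu}. Equation (\ref{kappa}) is an instance of this mechanism. The $n=0$ exponents continue to apply when the transverse current is a gradient. They also describe, in perturbation theory, the statics of a uniaxial dipolar ferromagnet in a random field, whose zero-temperature equation is the static limit of (\ref{model}) divided by $p^2$.

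The second comment concerns the limits of the calculation. We have not obtained $\nu$ at order $\ve^3$, which needs four-point graphs outside the class (\ref{graphs}). At $\ve=1$, the new terms are as large as the leading ones, as they are for the Ising model, so estimates in low dimensions call for resummation. The instability of the SB fixed point is controlled near $d=5$, but the end point of that flow is not, since the SL expansion then has $\ve\simeq2$. Finally, our results are perturbative, and do not address effects such as the activated dynamics of random-field magnets \cite{fisher}.

\end{document}
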